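\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\inte}{int}
\newcommand{\CB}{\mathcal B}
\newcommand{\BY}{\mathbf Y}

\begin{document}

\title[Hyperbolic actions and finite quotients]{Hyperbolic actions and finite quotients for infinite-type surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the infinite-type surfaces whose mapping class group acts non-elementarily on a hyperbolic space, with no assumption on the space of ends. A continuous action exists exactly when there is a nondisplaceable subsurface of finite type. Discontinuous actions exist for a further class of surfaces, which we characterize.

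These new actions come from quotients. We show that the mapping class group of the Loch Ness monster surjects onto every finite group, every compact metrizable group, and $\PSL_2(\mathbb C)$. So does the closure of the compactly supported mapping classes of any infinite-type surface.
\end{abstract}

\maketitle

\section{Introduction}

The curve graph of a finite-type surface is hyperbolic \cite{MM}, and much of what is known about the mapping class group comes from its action on this graph. On a surface of infinite type the curve graph is bounded, so a substitute has to be found. Bavard \cite{Bav} obtained the first one, for the plane minus a Cantor set. Aramayona--Fossas--Parlier \cite{AFP} then proved that the arcs with endpoints in a finite set of isolated punctures always span an unbounded hyperbolic graph, while a natural candidate that requires no punctures is never hyperbolic.

Other graphs followed \cite{AVa,DFV,BV}, each under its own assumption on the surface. Behind this work is the question of which surfaces admit a substitute at all: when does the mapping class group act non-elementarily on \emph{some} hyperbolic space? In this paper we answer the question for every orientable infinite-type surface without boundary.

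\subsection{Hyperbolic actions}
Throughout, $\Sigma$ is a connected oriented surface of infinite type without boundary, homeomorphisms preserve orientation, and $\Map(\Sigma)$ is the mapping class group with its usual topology. An isometric action on a hyperbolic space is \emph{non-elementary} if there are two loxodromic elements with no common fixed point at infinity.

An essential subsurface $W$ of finite type is \emph{nondisplaceable} if it meets its image under every homeomorphism of $\Sigma$. We will need a variant of this notion. Fix a point $p\in\Sigma$. We say that $\Sigma$ is \emph{nondisplaceable at infinity} if, outside every compact set, there is an essential subsurface of finite type that meets its image under every homeomorphism \emph{fixing $p$}. Our first result is:

\begin{theorem}\label{thm:class}
Let $\Sigma$ be any connected orientable surface of infinite type, without boundary.
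\begin{enumerate}
\item $\Map(\Sigma)$ has a continuous non-elementary action on a hyperbolic space if and only if $\Sigma$ has a nondisplaceable subsurface of finite type.
\item $\Map(\Sigma)$ has a non-elementary action on a hyperbolic space if and only if $\Sigma$ has a nondisplaceable subsurface of finite type or is nondisplaceable at infinity.
\end{enumerate}
\end{theorem}

\begin{remark}
The ``if'' part of (1) is a theorem of Horbez--Qing--Rafi \cite{HQR}. They also proved the converse, assuming that the end space of $\Sigma$ is tame and that $\Map(\Sigma)$ is generated by a coarsely bounded set. Theorem \ref{thm:class} removes both assumptions. It also shows that the answer changes when continuity is dropped.
\end{remark}

For instance, the Loch Ness monster (one end, infinite genus) and the flute $\mathbb C\smallsetminus\mathbb N$ have no nondisplaceable subsurface of finite type, but are nondisplaceable at infinity; see Lemma \ref{lem:band}. So their mapping class groups act non-elementarily on hyperbolic spaces, although all their continuous isometric actions have bounded orbits \cite{MR}. The ladder surface (two ends, both non-planar) satisfies neither condition, and its mapping class group has no non-elementary action.

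The two conditions reflect a dichotomy for the actions themselves. It holds for the surfaces that we call \emph{decomposable}, which are built from a finite-type surface and finitely many self-similar pieces; see Section \ref{sec:surfaces}. They include finite-type surfaces minus a Cantor set, surfaces with finitely many ends, finite-genus surfaces with countably many ends, and all surfaces with no nondisplaceable subsurface of finite type.

\begin{theorem}\label{thm:structure}
Let $\Sigma$ be decomposable, and let $\Map(\Sigma)$ act non-elementarily on a hyperbolic space. Then exactly one of the following holds.
\begin{enumerate}
\item The classes supported on some nondisplaceable subsurface of finite type already act non-elementarily, and some open subgroup has bounded orbits.
\item There is an end $x$, fixed by $\Map(\Sigma)$, such that the group of classes that are trivial near $x$ has bounded orbits. No open subgroup has bounded orbits.
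\end{enumerate}
\end{theorem}

In \cite{AFP} the arc graph is shown to be unbounded by projecting it to a finite-type subsurface. Theorem \ref{thm:structure} says that, for decomposable surfaces, every continuous non-elementary action is detected on a finite-type subsurface.

\subsection{Quotients}
The actions of the second kind that we construct come from a much more general source. Write $\Map_c(\Sigma)$ for the group of compactly supported classes. Recall that, for an ultrafilter $\omega$ on a set $\Delta$, the \emph{ultrapower} $Q^\Delta/\omega$ of a group $Q$ is the group of functions $\Delta\to Q$ modulo equality $\omega$-almost everywhere.

\begin{theorem}\label{thm:quot}
Let $G=\overline{\Map_c(\Sigma)}$ with $\Sigma$ of infinite type, or let $G=\Map(\Sigma)$ with $\Sigma$ nondisplaceable at infinity. There is a non-principal ultrafilter $\omega$ on a countable set $\Delta$ such that, for every countable group $Q$, the group $G/\Map_c(\Sigma)$ surjects onto $Q^\Delta/\omega$.
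\end{theorem}

\begin{corollary}\label{cor:quot}
Every group $G$ as in Theorem \ref{thm:quot} surjects onto every finite group, onto every compact metrizable group, and onto $\PSL_2(\mathbb C)=\mathrm{Isom}^+(\mathbb H^3)$.
\end{corollary}

In particular, the mapping class group of the Loch Ness monster has subgroups of every finite index. This settles the question of whether it has any proper subgroup of finite index; see \cite{PV} and the survey \cite{AV}. The homomorphisms are built with the axiom of choice, and no continuity is claimed.

\medskip

\noindent\emph{A remark on earlier work.} The closest precedent for Theorem \ref{thm:quot} is due to Domat \cite{Dom}, with Dickmann for the Loch Ness monster. They use projection complexes for an escaping sequence of subsurfaces to map $\overline{\Map_c(\Sigma)}$ onto a rational vector space. Malestein--Tao \cite{MT} obtained the same conclusion for the full mapping class group of the flute. Such quotients are abelian and divisible, so they give neither finite quotients nor non-elementary actions.

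We keep Domat's escaping sequence, and associate to its $n$-th term a map to $Q^n$ that is multiplicative in all but $18$ coordinates. This relies on the exact form of the projection axioms due to Bestvina--Bromberg--Fujiwara--Sisto \cite{BBFS}. Counting many patterns at once, with errors in boundedly many of them, is an idea of Rhemtulla \cite{Rh}; see also \cite{BBF2}. Multiplying non-commuting labels along a path appears in work of Rolli \cite{Ro}.

Our non-existence proofs use commuting subgroups in the spirit of \cite{HQR,BFG}, and fragmentation along alternate bands as in \cite{LM}. Proposition \ref{prop:displaceable} is close to results of Mann--Rafi \cite{MR}. Proposition \ref{prop:selfsim} overlaps with Vlamis's theorem \cite{Vl} that telescoping surfaces have strongly distorted homeomorphism groups. We give direct proofs of both.

\medskip

Section \ref{sec:metric} collects what we need about isometric actions, and Section \ref{sec:surfaces} deals with the topology of surfaces. Theorems \ref{thm:class} and \ref{thm:structure} are proved in Section \ref{sec:actions}. One implication there uses Corollary \ref{cor:quot}, which is proved independently in Section \ref{sec:quot} together with Theorem \ref{thm:quot}.

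\section{Preliminaries on hyperbolic spaces}\label{sec:metric}

Let a group act by isometries on a geodesic hyperbolic space $X$, not necessarily proper. We refer to \cite[Section 3]{CCMT} for background.

\subsection{Elementary subgroups}
A set of group elements is \emph{bounded} if it moves a base point by a bounded amount. A product of finitely many bounded sets is bounded. A subgroup that preserves a finite set of at least three points of $\partial X$ is bounded, since it coarsely preserves the centers of finitely many ideal triangles.

We call a subgroup \emph{elementary} if it is not non-elementary. By Gromov's classification, an unbounded subgroup $H$ is elementary if and only if it has a finite orbit in $\partial X$. In that case the union $\Fin(H)$ of its finite orbits consists of one or two points. Every isometry that normalizes $H$ preserves $\Fin(H)$. If $H\le H'$ are both unbounded and elementary, then $\Fin(H')\subset\Fin(H)$, with equality when $H$ is normal in $H'$.

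\subsection{Non-elementary subgroups}
The following facts are well known; compare \cite{BFG}.

\begin{lemma}\label{lem:basic}
Suppose that $G$ acts non-elementarily on $X$.
\begin{enumerate}
\item A group of isometries that commutes with $G$ is bounded.
\item A normal subgroup of $G$ is bounded or non-elementary.
\item If $N$ is a bounded normal subgroup, then $G/N$ acts on a hyperbolic space in such a way that a subgroup of $G$ is bounded, or non-elementary, if and only if its image is.
\item Finite-index subgroups of $G$, and their commutator subgroups, are non-elementary.
\item For every finite set $F\subset\partial X$ there is $g\in G$ with $gF\cap F=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the group fixes the endpoints of every loxodromic element of $G$. In (2), an unbounded elementary normal subgroup $H$ would give the finite $G$-invariant set $\Fin(H)$.

For (3), let $Y$ be the union of all geodesics with endpoints in an orbit $Go$. The $N$-orbits in $Go$ all have the same diameter, so by hyperbolicity the $N$-orbits in $Y$ are uniformly bounded. Since $Y$ is quasiconvex, joining its points at distance at most $R$ gives, for large $R$, a graph equivariantly quasi-isometric to $Y$. The quotient map of this graph by $N$ is a quasi-isometry, and $G/N$ acts on the quotient.

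Part (4) is clear for finite-index subgroups. If the commutator subgroup were bounded, (3) would give a non-elementary action of an abelian group, contrary to (1). Now apply (2). For (5), take a high power of a loxodromic element with no endpoint in $F$.
\end{proof}

\section{Caps and self-similar surfaces}\label{sec:surfaces}

\subsection{Caps, bands and types}
Let $\overline\Sigma$ be the end compactification of $\Sigma$. A \emph{subsurface} is a connected closed subset of $\Sigma$ that is a surface with compact boundary. It \emph{contains} an end if that end lies in its closure in $\overline\Sigma$. A finite-type subsurface is \emph{essential} if it has negative Euler characteristic and none of its boundary curves bounds a disk or a once-punctured disk.

For a subsurface $B$, let $G_B\le\Map(\Sigma)$ be the group of classes with a representative supported in $B$. The classes with a representative that is the identity on a given finite-type subsurface form an open subgroup, and these subgroups are a neighborhood basis of the identity. Hence in a continuous isometric action some open subgroup is bounded.

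A \emph{cap} is a subsurface with exactly one boundary curve. The closure of the complement of a cap is a cap, and every end has arbitrarily small neighborhoods that are caps. If $A\subset\inte A'$ are caps, the closure of $A'\smallsetminus A$ is a \emph{band}.

The \emph{type} of a subsurface is the oriented homeomorphism class of the surface obtained by filling its boundary curves with disks. Types form a commutative monoid under connected sum, which we write additively. Types add when subsurfaces are glued along one boundary curve. If two subsurfaces have the same type, then any orientation-preserving homeomorphism between their boundaries extends to a homeomorphism between them. In particular, a band of type $e+f$ can be cut into a band of type $e$ followed by one of type $f$.

\begin{fact}\label{fact:swap}
Let $A,A'$ be disjoint caps in the interior of a subsurface $B$. Every homeomorphism $A\to A'$ extends to a homeomorphism of $\Sigma$ that exchanges $A$ and $A'$, and is supported in a cap in $B$ with the same ends as $A\cup A'$.
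\end{fact}

Indeed, one joins $A$ to $A'$ by an arc in $B$ and extends over the resulting pair of pants. We call such a homeomorphism a \emph{swap}.

\begin{lemma}\label{lem:band}
Let $A\subset\inte A'$ be caps, let $p\in\inte A$, and let $x$ be an end not contained in $A'$. Let $W$ be a subsurface of the band between them that contains $\partial A\cup\partial A'$. If a homeomorphism $g$ fixes $p$ and $x$, and $gW\cap W=\emptyset$, then $A'$ lies in the interior of $gA$ or of $g^{-1}A$.
\end{lemma}

\begin{proof}
The connected set $gW$ misses $\partial A\cup\partial A'$. It does not lie in the band: the curve $g\partial A$ separates $p$ from $x$, and so would meet $W$. If $gW$ lies outside $A'$, then $A'$ misses $g\partial A$ and contains $p$, so $A'\subset\inte gA$. If $gW$ lies in $A$, then $\Sigma\smallsetminus\inte A$ misses $g\partial A'$ and contains $x$, so $gA'\subset\inte A$.
\end{proof}

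In the Loch Ness monster, a compact cap cannot be mapped onto a cap of larger genus. The lemma therefore shows that this surface is nondisplaceable at infinity. For the flute one counts punctures.

\subsection{Self-similar surfaces}
We say that an infinite-type surface is \emph{self-similar}, with \emph{core} $C$, if:
\begin{itemize}
\item $C$ is a non-empty closed set of ends, invariant under all homeomorphisms, which is either a single point or perfect;
\item every subsurface that does not contain all of $C$ can be moved by a homeomorphism into any neighborhood of any point of $C$.
\end{itemize}
This is a reformulation of a notion from \cite{MR}, where $C$ is the set of maximal ends; we only use the definition just given. The \emph{monoid} of such a surface is the set $\CB$ of types of subsurfaces with no end in $C$. The name is justified by the next lemma.

\begin{lemma}\label{lem:monoid}
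Let $e\in\CB$, and let $U$ be a cap that contains a point of $C$. There is a cap $U'\subset\inte U$ such that the band between them has type $e$ and no end in $C$. In particular, $\CB$ is closed under sums.
\end{lemma}

\begin{proof}
Take a subsurface of type $e$ with no end in $C$. Cutting it along arcs that join its boundary curves gives a cap of the same type. Move this cap into $\inte U$ and join it to $\partial U$ by an arc. A regular neighborhood in $U$ of the cap, the arc and $\partial U$ is the required band. Repeating the construction in $U'$ realizes sums.
\end{proof}

\subsection{Decomposable surfaces}
For a cap $U$, write $\widehat U$ for the surface obtained by filling $\partial U$ with a disk. Every homeomorphism of $\widehat U$ can be made the identity on this disk by a compactly supported isotopy, and then extends to $\Sigma$ by the identity.

We say that $\Sigma$ is \emph{decomposable} if there are disjoint caps $U_1,\dots,U_r$ such that:
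\begin{itemize}
\item the closure $\Sigma_0$ of their complement has finite type;
\item each $\widehat U_i$ is self-similar, with core $C_i$ say;
\item $\Map(\Sigma)$ permutes the sets $C_1,\dots,C_r$.
\end{itemize}
A self-similar surface is decomposable, with $r=1$ and $\Sigma_0$ a disk.

\begin{proposition}\label{prop:displaceable}
Suppose that $\Sigma$ has no nondisplaceable subsurface of finite type. Then either $\Sigma$ is self-similar, or it is decomposable with $r=2$ and some mapping class exchanges $C_1$ and $C_2$.
\end{proposition}

\begin{proof}
Exhaust $\Sigma$ by essential finite-type subsurfaces $W_n$ whose complementary components are interiors of caps of infinite type. Choose homeomorphisms $g_n$ with $g_nW_n\cap W_n=\emptyset$. Let $T_n$ and $T_n'$ be the components of $\Sigma\smallsetminus W_n$ that contain $g_nW_n$ and $g_n^{-1}W_n$. The set $g_n(\Sigma\smallsetminus T_n')$ is connected, contains $g_nW_n$ and misses $W_n$, so it lies in $T_n$. After passing to a subsequence, $T_n$ and $T_n'$ converge to ends $z$ and $z'$, possibly equal. Thus
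\[
g_n\to z\ \text{ on }\overline\Sigma\smallsetminus\{z'\},\qquad g_n^{-1}\to z'\ \text{ on }\overline\Sigma\smallsetminus\{z\},
\]
uniformly on compact sets. We distinguish three cases.

\smallskip
\noindent\emph{Both $z$ and $z'$ have infinite orbits.} Applying $g_n^{\pm1}$ to these orbits shows that they have the same closure $C$. Since $g_n$ sends two distinct points of $C$ close to $z$, the point $z$ is not isolated in $C$, and so $C$ is perfect. A subsurface that does not contain all of $C$ can be moved off $z'$. It can then be moved close to $z$, and hence close to any point of $C$. So $\Sigma$ is self-similar.

\smallskip
\noindent\emph{Exactly one of the orbits is finite.} By symmetry, assume it is that of $z$. Any other point of this orbit would converge to $z'$ under $g_n^{-1}$, so $z$ is fixed by all homeomorphisms. Choose $h$ with $hz'\ne z'$, and let $B$ be a subsurface not containing $z$. For large $m$ the subsurface $hg_m^{-1}B$ does not contain $z'$, so $g_n$ moves it close to $z$. Hence $\Sigma$ is self-similar with core $\{z\}$.

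\smallskip
\noindent\emph{Both orbits are finite.} Let $F$ be their union. For large $n$ we have $g_n(F\smallsetminus\{z'\})\subset\{z\}$, so $|F|\le2$. If $|F|=1$, then $\Sigma$ is self-similar with core $F$.

Suppose that $F=\{x_1,x_2\}$. If $z=z'$, then $g_m$ exchanges $x_1$ and $x_2$ for some $m$, and we replace $g_n$ by $g_ng_m$. So we may assume that $z=x_1$ and $z'=x_2$. Choose caps $U_1\ni x_1$ and $U_2\ni x_2$ whose complement is an annulus. The end $x_i$ is fixed by all homeomorphisms of $\widehat U_i$, since these extend to $\Sigma$. Every cap with no end in $F$ has copies, with no end in $F$, arbitrarily close to $x_1$ and to $x_2$. By Fact \ref{fact:swap}, each $\widehat U_i$ is self-similar with core $\{x_i\}$, and the two monoids coincide.

Now cut a band off $U_1$, and use Lemma \ref{lem:monoid} to cut a band of the same type off $U_2$. Continue in the remaining caps, exchanging the roles of the two sides at each step, and choose the bands so that the remaining caps shrink to $x_1$ and $x_2$. This produces a homeomorphism $U_1\to U_2$ that takes $x_1$ to $x_2$. It extends to a swap.
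\end{proof}

\section{Proofs of Theorems \ref{thm:class} and \ref{thm:structure}}\label{sec:actions}

In this section $G=\Map(\Sigma)$ acts non-elementarily on a hyperbolic space. We first treat self-similar surfaces, and then reduce the decomposable case to them.

\begin{proposition}\label{prop:selfsim}
If $\Sigma$ is self-similar, then its core is a single end $x$, the group $G_U$ is unbounded for every cap $U$ containing $x$, and $\Sigma$ is nondisplaceable at infinity.
\end{proposition}

We begin with the first assertion.

\begin{lemma}\label{lem:cantor}
The core $C$ is not perfect.
\end{lemma}

\begin{proof}
Suppose it is, and let $A$ be a cap that does not contain all of $C$. We claim that $G_A$ is bounded. It commutes with one of its conjugates, so it is elementary by Lemma \ref{lem:basic}(1). Suppose it is unbounded. If $A'$ and $A''$ are disjoint translates of $A$, then $G_{A'}$ and $G_{A''}$ commute, and so $\Fin(G_{A'})=\Fin(G_{A''})$. Given a homeomorphism $g$, choose two distinct points of $C$, the first outside $A$ and the second outside $gA$. Choose translates $A'$ and $A''$ close to them. Consecutive terms of $A,A',A'',gA$ are disjoint, so $g$ preserves $\Fin(G_A)$. This contradicts the fact that $G$ is non-elementary, and proves the claim.

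Now cut $\Sigma$ into two caps $A_1,A_2$ that both meet $C$. For $k=1,2$, fix a translate $R_k\subset\inte A_k$ of $A_1$ that omits a point of $C\cap A_k$, and a homeomorphism $t_k$ with $t_kR_1=R_k$. If $R\subset\inte A_k$ is another such translate, then some homeomorphism supported in $A_k$ takes $R$ to $R_k$. To see this, form a chain $R,R',R'',R_k$ in $A_k$ as above, and compose three swaps.

Let $g$ be any homeomorphism. For some $k$, the set $gA_1\cap A_k$ is a neighborhood of a point of $C$. Choose a translate $R$ of $A_1$ in its interior, so small that it omits a point of $C\cap gA_1\cap A_k$. There are $u$ supported in $A_k$ and $v$ supported in $A_1$ with $uR=R_k$ and $vR_1=g^{-1}R$. Then $t_k^{-1}ugv$ preserves $R_1$. Writing $R_1^c$ for the cap complementary to $R_1$, we obtain
\[
G=\bigcup_{k=1,2}G_{A_k}\,t_k\,G_{R_1}G_{R_1^c}\,G_{A_1}.
\]
By the claim, $G$ is bounded, a contradiction.
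\end{proof}

So the core is a single end $x$. Call a cap \emph{inner} if it does not contain $x$. Let $N$ be the normal subgroup of classes that are trivial near $x$; it is the directed union of the groups $G_A$ with $A$ inner. Each $G_A$ commutes with one of its conjugates, so $N$ is elementary. By Lemma \ref{lem:basic}(2), $N$ is bounded.

\begin{lemma}\label{lem:cutoff}
For every homeomorphism $g$ and inner cap $A$, there is a homeomorphism supported in an inner cap that agrees with $g$ on $A$.
\end{lemma}

\begin{proof}
Choose a translate $A'$ of $A$ that is disjoint from $A\cup gA$. Compose a swap of $A$ and $A'$ with a swap of $A'$ and $gA$, chosen so that the composition is $g$ on $A$.
\end{proof}

\noindent\emph{Band groups.} An \emph{exhaustion} is a sequence of inner caps $A_1,A_2,\dots$, each in the interior of the next, whose complements shrink to $x$. Let $B_j$ be the band between $A_j$ and $A_{j+1}$. The \emph{band group} $H$ of the exhaustion consists of the classes of homeomorphisms that are the identity on $A_1$ and on every $\partial A_j$. For $J\subset\mathbb N$, those that are moreover supported in $\bigcup_{j\in J}B_j$ give a normal subgroup $H_J$ of $H$. The groups $H_J$ and $H_{J'}$ commute when $J\cap J'=\emptyset$. Passing to a subsequence of the exhaustion with the same first term enlarges $H$.

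\begin{lemma}\label{lem:bandgroup}
Some band group is non-elementary.
\end{lemma}

\begin{proof}
Say that an exhaustion is \emph{adapted} to a homeomorphism $g$ if, for all large $j$, we have $A_j\subset gA_{j+1}$, and there is a homeomorphism $k_j$ supported in $A_{j+1}$ that agrees with $g$ on $A_j$. By Lemma \ref{lem:cutoff}, every exhaustion has a subsequence, with the same first term, that is adapted to each of countably many given homeomorphisms.

Suppose that the exhaustion is adapted to $g$. For large $j$, the homeomorphism $h_j=k_{j-2}^{-1}k_{j+1}$ is supported in the band between $A_{j-2}$ and $A_{j+2}$. It agrees with $g$ on $B_j$, because $gB_j$ misses $\inte A_{j-1}$. Let $J=\{j_0,j_0+4,j_0+8,\dots\}$ with $j_0\ge3$, and let $H'$ and $H''$ be the band groups of $(A_{j-2})_{j\in J}$ and $(A_j)_{j\in J}$. Taking $h$ to be the product of the $h_j$ over all large $j\in J$, we get
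\begin{equation}\label{eq:frag}
g=hg',\qquad h\in H',\qquad g'=\mathrm{id}\text{ on }B_j\text{ for all large }j\in J.
\end{equation}
In particular $g'\in H''N$. Applying this to all elements of a countable non-elementary subgroup of $G$, we see that $H'H''N$ is unbounded. Hence some band group $H$ is unbounded.

Suppose that all band groups are elementary, and let $g$ be any homeomorphism. Pass to a subsequence of the exhaustion defining $H$ that is adapted to $g$, with band group $\widetilde H\ge H$. For any $j_1$, the group $\widetilde H$ is the product of a subgroup of $N$ and the four groups $\widetilde H_J$, where $J$ is a progression as above with $j_1\le j_0\le j_1+3$. One of these four is unbounded, and by taking $j_1$ large we may assume that \eqref{eq:frag} holds for every $j\in J$.

Put $F=\Fin(\widetilde H_J)=\Fin(\widetilde H)\subset\Fin(H)$. The element $g'$ commutes with $\widetilde H_J$, so it preserves $F$. Also $\widetilde H_J\le H'$, so $h$ preserves the non-empty subset $\Fin(H')$ of $F$. Therefore $g\Fin(H)$ meets $\Fin(H)$. Since $g$ was arbitrary, this contradicts Lemma \ref{lem:basic}(5).
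\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:selfsim}]
The first assertion is Lemma \ref{lem:cantor}. If $U$ is a cap containing $x$, then Lemma \ref{lem:cutoff}, applied to the complementary cap, gives $G=NG_U$. So $G_U$ is unbounded.

Suppose that $\Sigma$ is not nondisplaceable at infinity. Then there is an inner cap $A$, with essential boundary and $p\in\inte A$, such that every essential finite-type subsurface missing $\inte A$ is moved off itself by a homeomorphism fixing $p$. Let $a$ be the type of $A$. We claim that
\begin{equation}\label{eq:absorb}
\text{for every }e\in\CB\text{ there is a type }f\text{ with }a+e+f=a.
\end{equation}
By Lemma \ref{lem:monoid}, there is an inner cap $A'$ such that the band between $A$ and $A'$ has $e$ as a summand and is not an annulus. This band contains an essential finite-type subsurface $W\supset\partial A\cup\partial A'$. By Lemma \ref{lem:band}, $A'$ lies in the interior of a translate of $A$, which proves \eqref{eq:absorb}.

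Let $H$ be a non-elementary band group. After passing to a subsequence, every band $B_j$ contains a translate of $A$, so its type $b_j$ has $a$ as a summand. By Lemma \ref{lem:basic}(2), $H_J$ is non-elementary for some progression $J=\{j_0,j_0+3,\dots\}$ with $j_0\ge2$. For $j\in J$, choose $f$ with $a+b_j+f=a$. Then
\[
b_{j-1}+b_j+f=b_{j-1}\qquad\text{and}\qquad b_{j+1}=f+b_j+b_{j+1}.
\]
By the second equation, $B_{j+1}$ can be cut into three consecutive bands of types $f$, $b_j$ and $b_{j+1}$. By the first, some homeomorphism supported in $B_{j-1}\cup B_j\cup B_{j+1}$ takes $B_j$ to the middle one. The product of these homeomorphisms over $j\in J$ conjugates $H_J$ into $H_{J+1}$, which commutes with $H_J$. This contradicts Lemma \ref{lem:basic}(1).
\end{proof}

\noindent\emph{Decomposable surfaces.} Now let $\Sigma$ be decomposable, with the notation of Section \ref{sec:surfaces}. Let $G^0$ be the finite-index subgroup of $G$ that preserves each $C_i$. From now on, $N$ is the normal subgroup of classes that are trivial near $C_1\cup\dots\cup C_r$. A \emph{standard neighborhood} of $C_i$ is a finite union of disjoint caps in $\inte U_i$ that contains $C_i$. These form a neighborhood basis of $C_i$.

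\begin{lemma}\label{lem:flux}
We have $[G^0,G^0]\le G_{U_1}\cdots G_{U_r}N$.
\end{lemma}

\begin{proof}
Fix $i$, and let $\CB$ be the monoid of $\widehat U_i$. For a standard neighborhood $V$ of $C_i$, let $t(V)\in\CB$ be the type of $U_i\smallsetminus\inte V$. If $V'\subset\inte V$ is another one, then $t(V')=t(V)+e(V,V')$, where $e(V,V')\in\CB$ is the sum of the types of the components of $V\smallsetminus\inte V'$.

For a homeomorphism $g$ that preserves $C_i$, choose $V$ with $gV\subset\inte U_i$, and put
\[
\Phi(g)=t(gV)-t(V)
\]
in the Grothendieck group of $\CB$. This does not depend on $V$, because $e(gV,gV')=e(V,V')$. It follows that $\Phi$ is a homomorphism to an abelian group.

Let $g$ be a product of commutators of homeomorphisms that preserve every $C_j$. Then $\Phi(g)=0$, that is, $t(gV)+e=t(V)+e$ for some $e\in\CB$. Lemma \ref{lem:monoid} provides $V'$ with $e(V,V')=e$, and then $t(gV')=t(V')$. Hence $g|_{V'}$ extends to a homeomorphism $g_i$ supported in $U_i$. Doing this for each $i$, we find that $(g_1\cdots g_r)^{-1}g$ is trivial near every $C_i$.
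\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $G_f$ be the normal subgroup of classes supported on finite-type subsurfaces. If it is unbounded, then it is non-elementary, and so is $G_W$ for some essential finite-type $W$. By Lemma \ref{lem:basic}(1), the open subgroup of classes that are trivial on $W$ is bounded. So it contains no conjugate of $G_W$, and $W$ is nondisplaceable. This is alternative (1).

Assume from now on that $G_f$ is bounded. We claim that $N$ is bounded. Otherwise $G_B$ is non-elementary, where $B$ is the closure of the complement of suitable standard neighborhoods of the $C_i$. By self-similarity of the $\widehat U_i$, there is a homeomorphism $t$, supported in $\bigcup U_i$, that moves the ends of each $B\cap U_i$ out of $B$. Then $I=B\cap tB$ accumulates only at punctures of $\Sigma_0$. If $g$ is supported in $B$ and $h$ in $tB$, then $ghg^{-1}h^{-1}$ is supported in $I\cup gI\cup hI$, and so lies in $G_f$. Thus $G_B$ commutes with its conjugate $G_{tB}$ modulo $G_f$. This contradicts parts (1) and (3) of Lemma \ref{lem:basic}, and proves the claim.

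By Lemmas \ref{lem:flux} and \ref{lem:basic}(4), the group $G_{U_1}\cdots G_{U_r}N$ is non-elementary. So one of its normal subgroups $G_{U_i}N$ is unbounded, and hence non-elementary. By Lemma \ref{lem:basic}(3), $G_{U_i}$ is non-elementary too. The group $N_i$ of classes that are trivial near $C_i$ commutes with $G_{U_i}$ modulo $N$, so it is bounded. If some $g\in G$ moved $C_i$ to a different $C_j$, then $gG_{U_i}g^{-1}$ would lie in $N_i$. Hence $C_i$ is $G$-invariant.

The group of homeomorphisms supported in $U_i$ surjects onto $\Map(\widehat U_i)$. By the Birman exact sequence, the kernel represents compactly supported classes of $\Sigma$, so it is bounded. By Lemma \ref{lem:basic}(3), $\Map(\widehat U_i)$ acts non-elementarily on a hyperbolic space. Proposition \ref{prop:selfsim} now shows that $C_i$ is a single end $x$, and that $G_U$ is unbounded for every cap $U\subset U_i$ containing $x$. Every open subgroup of $G$ contains such a $G_U$. This is alternative (2). The two alternatives clearly exclude each other.
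\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
If $\Sigma$ has a nondisplaceable subsurface of finite type, then $\Map(\Sigma)$ has a continuous non-elementary action by \cite[Theorem 1]{HQR}. If $\Sigma$ is nondisplaceable at infinity, then $\Map(\Sigma)$ acts non-elementarily on $\mathbb H^3$ by Corollary \ref{cor:quot}.

Conversely, suppose that $\Map(\Sigma)$ acts non-elementarily and that $\Sigma$ has no nondisplaceable subsurface of finite type. By Proposition \ref{prop:displaceable}, $\Sigma$ is decomposable, so alternative (2) of Theorem \ref{thm:structure} holds. In particular the action is not continuous, which proves (1). Moreover, the proof above shows that some $C_i$ is invariant. This rules out the second case of Proposition \ref{prop:displaceable}, so $\Sigma$ is self-similar. By Proposition \ref{prop:selfsim} it is nondisplaceable at infinity, which proves (2).
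\end{proof}

\section{Proof of Theorem \ref{thm:quot}}\label{sec:quot}

The theorem will follow by applying the next proposition to an escaping sequence of subsurfaces. What matters is that the bound in (2) does not depend on $n$.

\begin{proposition}\label{prop:hamming}
Let $\Gamma$ be a group of mapping classes of a surface $S$. Let $W\subset W'$ be essential finite-type subsurfaces, such that $W$ has complexity at least $2$ and some boundary curve of $W$ is non-peripheral in $W'$. Suppose that no $\Gamma$-translate of $W$ can be isotoped off $W$, and that $\Gamma$ contains the Dehn twists about all curves in $W'$. Then, for every countable group $Q$ and every $n\ge1$, there is a map $q\colon\Gamma\to Q^n$ such that:
\begin{enumerate}
\item $q(g)$ depends only on the isotopy class of $gW$, and $q(1)=1$;
\item $q(gh)$ and $q(g)q(h)$ differ in at most $18$ coordinates, for all $g,h\in\Gamma$;
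\item every element of $Q^n$ is the image of a product of Dehn twists in $W'$.
\end{enumerate}
\end{proposition}

\noindent\emph{Subsurface projections.} Let $\BY$ be the set of isotopy classes of $\Gamma$-translates of $W$. Two distinct elements of $\BY$ are not disjoint, by hypothesis, and are not nested, since they are homeomorphic. So the boundary of each projects to the curve graph of the other. For $X,Z\ne Y$, let $d^\pi_Y(X,Z)$ be the diameter of the projection of $\partial X\cup\partial Z$ to the curve graph of $Y$.

These functions satisfy the projection axioms of \cite{BBF}. Indeed, the axioms hold on finite-type surfaces with constants independent of the topology \cite[Section 5]{BBF}. They carry over to $S$ because any three elements of $\BY$ lie in a finite-type subsurface, and every $Y$ with $d_Y^\pi(X,Z)$ large lies in the subsurface filled by $\partial X\cup\partial Z$; see also \cite{HQR}.

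By \cite[Theorem 4.1]{BBFS}, there are $\theta>0$ and $\Gamma$-invariant functions $d_Y$, at uniformly bounded distance from the $d_Y^\pi$, that are symmetric, satisfy the triangle inequality, and have the following properties:
\begin{enumerate}
\item[(a)] $d_Y(X,X)\le\theta$;
\item[(b)] if $d_Y(X,Z)>\theta$, then $d_Z(X,\cdot)=d_Z(Y,\cdot)$;
\item[(c)] for all $X$ and $Z$, only finitely many $Y$ have $d_Y(X,Z)>\theta$.
\end{enumerate}

Choose a Dehn twist $t$ about a curve of $W'$ that crosses $\partial W$, so that $tW\ne W$. By (c), we can fix $\kappa\ge3\theta$ with $d_Y(W,tW)\le\kappa$ for all $Y\ne W,tW$.

Given $X,Z\in\BY$, the elements $Y\ne X,Z$ with $d_Y(X,Z)>\kappa$ are totally ordered by declaring $Y<Y'$ when $d_Y(X,Y')>\theta$. Moreover,
\begin{equation}\label{eq:order}
Y<Y'\quad\Longrightarrow\quad d_{Y'}(Y,\cdot)=d_{Y'}(X,\cdot)\ \text{ and }\ d_Y(Y',\cdot)=d_Y(Z,\cdot);
\end{equation}
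see \cite[Section 2]{BBFS}. The \emph{standard path} $[X,Z]$ is the list that starts at $X$, runs through these elements in order, and ends at $Z$. The \emph{weight} of an interior vertex $Y$ is $d_Y(X,Z)$. The path $[Z,X]$ is the reverse of $[X,Z]$.

\begin{lemma}\label{lem:concat}
If $Y$ is an interior vertex of $[X,Z]$, then $[X,Z]$ is the concatenation of $[X,Y]$ and $[Y,Z]$. Interior vertices of these two paths have the same weight in them as in $[X,Z]$.
\end{lemma}

\begin{proof}
If $Y'<Y$, then $d_{Y'}(X,Y)=d_{Y'}(X,Z)$ by \eqref{eq:order}. Conversely, suppose that $d_{Y'}(X,Y)>\kappa$. By (b), $d_Y(Y',Z)=d_Y(X,Z)>\theta$. So $Y'\ne Z$ by (a), and $d_{Y'}(X,Z)=d_{Y'}(X,Y)$ by (b). Hence $Y'$ is an interior vertex of $[X,Z]$ that precedes $Y$. The orders agree, since their definition involves only $X$. The part after $Y$ is symmetric.
\end{proof}

Let $X_1,X_2,X_3\in\BY$ be distinct. By Lemma \ref{lem:concat}, the common interior vertices of $[X_1,X_2]$ and $[X_1,X_3]$ form an initial segment of the interior of both. Let $M_1$ be the last of them, or $M_1=X_1$ if there are none. Define $M_2$ and $M_3$ in the same way. The next lemma is a version of the tripod property from \cite{BBFS}.

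\begin{lemma}\label{lem:tripod}
On $[X_1,X_2]$, the vertex $M_2$ does not strictly precede $M_1$, and at most three vertices lie strictly between them.
\end{lemma}

\begin{proof}
Let $Y<Y'$ be interior vertices of $[X_1,X_2]$ with $Y'\ne X_3$ and $d_{Y'}(X_1,X_3)>\theta$. By \eqref{eq:order} we have $d_{Y'}(Y,X_3)>\theta$. So $Y\ne X_3$, and (b) and \eqref{eq:order} give
\begin{equation}\label{eq:tripod}
d_Y(X_3,\cdot)=d_Y(Y',\cdot)=d_Y(X_2,\cdot).
\end{equation}
If $M_2$ strictly preceded $M_1$, both would be interior vertices, and we could take $(Y,Y')=(M_2,M_1)$. Then \eqref{eq:tripod} would give $d_{M_2}(X_2,X_3)\le\theta$, contrary to the definition of $M_2$.

Now let $Y<Y'<Y''$ lie strictly between $M_1$ and $M_2$, with $Y'\ne X_3$. If $d_{Y'}(X_1,X_3)>\theta$, then \eqref{eq:tripod} makes $Y$ an interior vertex of $[X_1,X_3]$, contrary to the choice of $M_1$. So $d_{Y'}(X_1,X_3)\le\theta$, and symmetrically $d_{Y'}(X_3,X_2)\le\theta$. This contradicts $d_{Y'}(X_1,X_2)>\kappa$. Hence every vertex strictly between $M_1$ and $M_2$, other than the first and the last, is equal to $X_3$.
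\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hamming}]
Let $\psi$ be a product of Dehn twists in $W$ that is pseudo-Anosov on $W$, and put
\[
w(k)=d_W(t^{-1}W,\psi^ktW).
\]
Since $\psi$ is loxodromic on the curve graph of $W$ \cite{MM}, we have $w(k)\to\infty$. So we may choose pairwise distinct values of $w$, all larger than $\kappa$, and call them $\alpha$, $\beta$, and $\ell_{i,u}$ for $1\le i\le n$ and $u\in Q$.

We assign a \emph{label} in $Q^n$ to each ordered pair of real numbers. The label of $(\alpha,\ell_{i,u})$ has $u$ in coordinate $i$ and is trivial elsewhere. The label of $(\ell_{i,u},\alpha)$ is its inverse. All other labels are trivial.

If the interior vertices of $[X,Z]$ have weights $w_1,\dots,w_m$, in this order, let $q(X,Z)$ be the product of the labels of $(w_1,w_2),\dots,(w_{m-1},w_m)$. This function is $\Gamma$-invariant, and satisfies $q(X,X)=1$ and $q(Z,X)=q(X,Z)^{-1}$. Define $q(g)=q(W,gW)$. Then (1) is clear.

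To prove (2), let $X_1,X_2,X_3$ be distinct, and put $\gamma_k=q(X_k,M_k)$. By Lemmas \ref{lem:concat} and \ref{lem:tripod},
\[
q(X_1,X_2)=\gamma_1\,\varepsilon\,\gamma_2^{-1},
\]
where $\varepsilon$ is a product of at most six labels. These come from the at most four edges between $M_1$ and $M_2$, the edge entering $M_1$, and the edge leaving $M_2$. The other two sides of the triangle have the same form. Each label is non-trivial in at most one coordinate. So, outside at most $18$ coordinates, the three error terms vanish and
\[
q(X_1,X_3)=q(X_1,X_2)\,q(X_2,X_3).
\]
If two of the $X_k$ coincide, this identity holds exactly. Taking the triple $(W,gW,ghW)$ gives (2).

To prove (3), let $k_1,\dots,k_m$ be integers with $w(k_j)>\kappa$. Put $h_1=t$ and $h_{j+1}=h_j\psi^{k_j}t$, and let $Y_0=W$ and $Y_j=h_jW$. By invariance, $d_{Y_j}(Y_{j-1},Y_{j+1})=w(k_j)$. Also, $[Y_j,Y_{j+1}]$ is a translate of $[W,tW]$, and so has no interior vertex. We claim that, for $1\le j\le m+1$,
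\[
Y_j\ne Y_0,\qquad d_{Y_j}(Y_0,\cdot)=d_{Y_j}(Y_{j-1},\cdot),\qquad [Y_0,Y_j]=(Y_0,Y_1,\dots,Y_j),
\]
with weights $w(k_1),\dots,w(k_{j-1})$. This is clear for $j=1$. If it holds for $j$, then $d_{Y_j}(Y_0,Y_{j+1})=w(k_j)>\kappa$. The three assertions for $j+1$ then follow from (a), (b) and Lemma \ref{lem:concat}, respectively.

Given $(u_1,\dots,u_n)\in Q^n$, take $m=3n$ and choose the $k_j$ so that the weights are
\[
\alpha,\ \ell_{1,u_1},\ \beta,\ \alpha,\ \ell_{2,u_2},\ \beta,\ \dots,\ \alpha,\ \ell_{n,u_n},\ \beta.
\]
Then $q(h_{m+1})=(u_1,\dots,u_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quot}]
Let $S=\Sigma\smallsetminus\{p\}$. Let $\Gamma$ be the group of mapping classes of $S$ that fix the puncture $p$ and lie in $G$ once $p$ is filled in.

We first check that, outside every compact subset of $\Sigma$, there is an essential finite-type subsurface that no element of $\Gamma$ moves off itself. For $G=\Map(\Sigma)$ this is the hypothesis. For $G=\overline{\Map_c(\Sigma)}$, choose an end $x$ that is not a puncture; it is fixed by $G$. Choose caps $A\subset\inte A'$ that do not contain $x$, such that $\inte A$ contains $p$ and the given compact set, $\partial A$ is essential, and the band between them is not an annulus. Let $W$ be an essential finite-type subsurface of the band that contains $\partial A\cup\partial A'$.

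If an element of $\Gamma$ moved $W$ off itself, Lemma \ref{lem:band} would give $A'\subset\inte gA$ for a homeomorphism $g$ whose class lies in $G$. By the definition of $G$, there is a compactly supported homeomorphism $k$ with $kA=gA$. The band between $A$ and $kA$ is then compact. It has Euler characteristic zero, as one sees by intersecting $A$ and $kA$ with a large compact subsurface containing the support of $k$. So it is an annulus, which contradicts the choice of $A'$.

Next, exhaust $\Sigma$ by finite-type subsurfaces that contain $p$ and whose complementary components have infinite type. Each term of the exhaustion is disjoint from some $W$ as above, and $W$ may be enlarged inside the complementary component that contains it. In this way we find pairs $W_n\subset W_n'$ that satisfy the hypotheses of Proposition \ref{prop:hamming}, with the $W_n'$ pairwise disjoint and leaving every compact subset of $\Sigma$. Let $q_n\colon\Gamma\to Q^n$ be the resulting maps. Together they define a map
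\[
q\colon\Gamma\to Q^\Delta,\qquad\Delta=\{(n,i):1\le i\le n\}.
\]

This map is onto. Indeed, given an element of $Q^\Delta$, realize its $n$-th row as $q_n(h_n)$, with $h_n$ a product of Dehn twists in $W_n'$. The infinite product $h=\prod_n h_n$ is a limit of compactly supported classes, so it lies in $\Gamma$. Since $hW_n=h_nW_n$, we have $q_n(h)=q_n(h_n)$ for all $n$.

Call a subset of $\Delta$ \emph{thin} if its intersections with the rows have uniformly bounded size. Finite unions of thin sets are thin, and $\Delta$ is not thin. So there is an ultrafilter $\omega$ on $\Delta$ that contains no thin set, and it is non-principal. By Proposition \ref{prop:hamming}(2), $q(gh)$ and $q(g)q(h)$ differ only on a thin set. Hence $q$ induces a surjective homomorphism $\Gamma\to Q^\Delta/\omega$.

Finally, suppose that $g\in\Gamma$ maps into $\Map_c(\Sigma)$. By the Birman exact sequence, $g$ has a representative with compact support in $\Sigma$. Then $gW_n=W_n$, and so $q_n(g)=1$, for all large $n$. Thus the homomorphism factors through $G/\Map_c(\Sigma)$.
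\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quot}]
Let $K$ be a compact metrizable group, for example a finite one, and let $Q\le K$ be a countable dense subgroup. Taking limits along $\omega$ is a homomorphism $Q^\Delta/\omega\to K$. It is onto because $\omega$ is non-principal and every element of $K$ is the limit of a sequence in $Q$.

For the last assertion, take $Q=\PSL_2(\overline{\mathbb Q})$. Then $Q^\Delta/\omega=\PSL_2(k)$, where $k=\overline{\mathbb Q}^\Delta/\omega$. The field $k$ is algebraically closed, has characteristic zero, and has the cardinality of the continuum. It is therefore isomorphic to $\mathbb C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} J. Aramayona, A. Fossas and H. Parlier, \emph{Arc and curve graphs for infinite-type surfaces}, Proc. Amer. Math. Soc. 145 (2017), 4995--5006.

\bibitem{AVa} J. Aramayona and F. Valdez, \emph{On the geometry of graphs associated to infinite-type surfaces}, Math. Z. 289 (2018).

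\bibitem{AV} J. Aramayona and N. G. Vlamis, \emph{Big mapping class groups: an overview}, in: In the tradition of Thurston, Springer, 2020, 459--496.

\bibitem{BFG} S. H. Balasubramanya, F. Fournier-Facio and A. Genevois, \emph{Property (NL) for group actions on hyperbolic spaces}, with an appendix by A. Sisto, arXiv:2212.14292.

\bibitem{BV} A. Bar-Natan and Y. Verberne, \emph{The grand arc graph}, Math. Z. 305 (2023).

\bibitem{Bav} J. Bavard, \emph{Hyperbolicit\'e du graphe des rayons et quasi-morphismes sur un gros groupe modulaire}, Geom. Topol. 20 (2016), 491--535.

\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015), 1--64.

\bibitem{BBF2} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{The verbal width of acylindrically hyperbolic groups is infinite}, Algebr. Geom. Topol. 19 (2019).

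\bibitem{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara and A. Sisto, \emph{Acylindrical actions on projection complexes}, Enseign. Math. 65 (2019), 1--32.

\bibitem{CCMT} P.-E. Caprace, Y. Cornulier, N. Monod and R. Tessera, \emph{Amenable hyperbolic groups}, J. Eur. Math. Soc. 17 (2015), 2903--2947.

\bibitem{Dom} G. Domat, \emph{Big pure mapping class groups are never perfect}, with an appendix with R. Dickmann, Math. Res. Lett. 29 (2022).

\bibitem{DFV} M. G. Durham, F. Fanoni and N. G. Vlamis, \emph{Graphs of curves on infinite-type surfaces with mapping class group actions}, Ann. Inst. Fourier 68 (2018).

\bibitem{HQR} C. Horbez, Y. Qing and K. Rafi, \emph{Big mapping class groups with hyperbolic actions: classification and applications}, J. Inst. Math. Jussieu 21 (2022).

\bibitem{LM} F. Le Roux and K. Mann, \emph{Strong distortion in transformation groups}, Bull. Lond. Math. Soc. 50 (2018).

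\bibitem{MT} J. Malestein and J. Tao, \emph{Self-similar surfaces: involutions and perfection}, Michigan Math. J. 74 (2024).

\bibitem{MR} K. Mann and K. Rafi, \emph{Large-scale geometry of big mapping class groups}, Geom. Topol. 27 (2023), 2237--2296.

\bibitem{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem{PV} P. Patel and N. G. Vlamis, \emph{Algebraic and topological properties of big mapping class groups}, Algebr. Geom. Topol. 18 (2018), 4109--4142.

\bibitem{Rh} A. H. Rhemtulla, \emph{A problem of bounded expressibility in free products}, Proc. Cambridge Philos. Soc. 64 (1968), 573--584.

\bibitem{Ro} P. Rolli, \emph{Quasi-morphisms on free groups}, arXiv:0911.4234.

\bibitem{Vl} N. G. Vlamis, \emph{Homeomorphism groups of telescoping 2-manifolds are strongly distorted}, arXiv:2403.03887.

\end{thebibliography}

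\end{document}
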